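\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\RR}{\mathcal R}
\newcommand{\GG}{\mathcal G}
\newcommand{\Ss}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{An optimal existence threshold for the fractional Nirenberg problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the fractional Nirenberg problem on $\Sn$ for all orders $0<\gamma<\frac{n-2}{2}$. We prove that, in the absence of solutions, critical points at infinity cannot cancel in homology when their energies differ by less than the energy of the lightest bubble. This gives existence criteria without index counting. For example, a nondegenerate curvature $K$ with a second local maximum $y$ can be prescribed if $K_{\min}^{-\theta}\le K(y)^{-\theta}+K_{\max}^{-\theta}$, where $\theta=\frac{n-2\gamma}{2\gamma}$. We also show that this inequality cannot be relaxed uniformly in $n$ and $\gamma$.
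\end{abstract}
\maketitle

\section{Introduction}

The Nirenberg problem asks which functions on $\Sn$ are scalar curvatures of metrics conformal to the round one. Scalar curvature is the case $\gamma=1$ of the curvatures attached to the conformally covariant operators $P_\gamma$ of Graham and Zworski \cite{GZ}. On spherical harmonics of degree $l$, the operator $P_\gamma$ is multiplication by a constant times $\Gamma(l+\frac n2+\gamma)/\Gamma(l+\frac n2-\gamma)$. We choose the constant so that $P_\gamma1=1$. Prescribing the curvature of order $2\gamma$ amounts to solving
\begin{equation}\label{main}
P_\gamma u=Ku^{p},\qquad u>0\quad\text{on }\Sn,\qquad p=\frac{n+2\gamma}{n-2\gamma}.
\end{equation}
See \cite{BC91} for $n=3$, $\gamma=1$, and \cite{JLX} for general orders under flatness conditions. Throughout the paper,
\[
\gamma>0,\qquad s:=n-2\gamma>2,\qquad\theta:=\frac{s}{2\gamma},\qquad \kappa:=(K_{\max}/K_{\min})^{\theta},
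\]
and we assume
\begin{itemize}
\item[({\bf nd})] $K\in C^2(\Sn)$ is positive, $\Delta K\ne0$ at each critical point of $K$, and the critical points with $\Delta K<0$ are nondegenerate.
\end{itemize}
Let $I^+=\{y_1,\dots,y_N\}$ be the set of critical points with $\Delta K<0$, ordered so that $K(y_1)\ge\dots\ge K(y_N)$. Thus $K(y_1)=K_{\max}$.

For $n\geq4$ and $\gamma\in(0,1)$, Chen, Liu and Zheng \cite{CLZ} applied Bahri's theory \cite{B89,B96} and obtained a solution under two hypotheses on a family of critical points at infinity. The first, (H1), is that its Euler characteristic is not $1$. The second, (H2), is that a contraction of its unstable manifolds avoids the stable manifolds of the other critical points at infinity of comparable or lower index. They verified these hypotheses for certain $K$ close to a constant.

Explicit conditions came later. Malchiodi and Mayer \cite{MM} for $\gamma=1$, and Tang and Zhou \cite{TZ} for all orders, proved existence if $N\ge2$ and $\kappa<\sqrt{3/2}$, or if $\sum_i(-1)^{n-\ind(K,y_i)}\ne1$ and $\kappa<\sqrt2$. The paper \cite{MM} also combines mountain passes below the two-bubble levels with a count of saddle points. The condition $\kappa<2$ appears in Chen--Xu \cite{CX} for $\gamma=1$ and in Chen--Ho \cite{CH} for $\frac12<\gamma<1$, together with a violation of the Morse inequalities on $I^+$; see the footnote to \cite[Theorem 1]{MM} concerning the proof in \cite{CX}. In the other direction, for $\gamma=1$ there are functions with two maxima for which no solution exists \cite{Bi,GLM}.

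We give $\Sn$ the multiple of the round measure with total mass $n/\gamma$. On $H=H^\gamma(\Sn)$, with $\|u\|^2=\int uP_\gamma u$, consider
\[
J(u)=\frac12\|u\|^2-\frac1{p+1}\int Ku_+^{p+1},\qquad J^c=\{u\in H:J(u)<c\}.
\]
For $A\subset\{1,\dots,N\}$ put
\[
E_i=K(y_i)^{-\theta},\qquad d_i=1+n-\ind(K,y_i),\qquad E_A=\sum_{i\in A}E_i,\qquad d_A=\sum_{i\in A}d_i .
\]
These are the energy and the index of the critical point at infinity with one bubble at each $y_i$, $i\in A$. The empty set corresponds to $u=0$. Let $\Ss$ be the set of all $E_A$. Chains and homology have coefficients in $\mathbb Z_2$.

\begin{theorem}\label{t1}
Assume {\rm({\bf nd})}. Let $a<b$ lie outside $\Ss$, with $b-a\le K_{\max}^{-\theta}$. If
\begin{equation}\label{perfect}
\dim H_k(J^b,J^a)=\sharp\{A:\ a<E_A<b,\ d_A=k\}
\end{equation}
fails for some $k$, then \eqref{main} has a solution. More precisely, for each $L>\max\{b,2E_N\}$ there is a solution with $J\le L$.
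\end{theorem}

No larger window is allowed. Indeed, $K=2+x_{n+1}$ admits no solution by the Kazdan--Warner identity \cite{JLX}, while $H_0(J^b,J^a)=0$ for $a<0$ and $b>E_1$.

Theorem \ref{t1} lets us drop (H1) and replace (H2) by an inequality on $K$. For $\xi$ in the unit ball $\mathbb B\subset\mathbb R^{n+1}$ let
\[
\hat K(\xi)=\frac\gamma n\int K(x)\Big(\frac{1-|\xi|^2}{|x-\xi|^2}\Big)^n dx,\qquad E(\xi)=\hat K(\xi)^{-\theta}.
\]
These functions are continuous on $\overline{\mathbb B}$, with $\hat K=K$ on $\Sn$.

\begin{theorem}\label{t2}
Assume {\rm({\bf nd})}. Let $D\subset\Sn$ be a small disc of dimension $d_i-1$, centred at some $y_i\in I^+$, on which $K$ has a nondegenerate minimum at $y_i$. Suppose that there is a chain $Z$ in $\overline{\mathbb B}$ such that
\begin{enumerate}
\item $\partial Z=D+R$, where $R$ avoids $y_i$ and $E\le E_i$ on $R$;
\item $E<E_i+E_1$ on $Z$.
\end{enumerate}
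Then \eqref{main} has a solution.
\end{theorem}

\begin{corollary}\label{cor}
Under {\rm({\bf nd})}, each of the following conditions gives a solution of \eqref{main}.
\begin{enumerate}
\item[(a)] A local maximum $y$ is joined to a point $y'\neq y$ with $K(y')\ge K(y)$ by a path on which $K^{-\theta}<K(y)^{-\theta}+K_{\max}^{-\theta}$.
\item[(b)] Some local maximum $y\ne y_1$ satisfies
\begin{equation}\label{thr}
K_{\min}^{-\theta}\le K(y)^{-\theta}+K_{\max}^{-\theta}.
\end{equation}
This holds if $K$ has two local maxima and $K_{\max}/K_{\min}\le2^{\frac{2\gamma}{n-2\gamma}}$.
\item[(c)] $K$ is a Morse function, $\kappa\le2$, and for some $j$ the points of $I^+\setminus\{y_1\}$ of index $j$ outnumber the critical points of index $j+1$ with $\Delta K>0$.
\end{enumerate}
\end{corollary}

There is no pinching assumption in (a). In (a) and (b) the number and the indices of the other critical points are irrelevant. For instance, $I^+$ may consist of two maxima and one saddle of index $n-1$, in which case neither the index count nor the Morse inequalities give any information.

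The threshold \eqref{thr} is optimal for every pair of heights of the two maxima.

\begin{theorem}\label{t3}
Fix $s>2$, $0<E_1\le E_2$ and $\epsilon_0>0$. For all large $n$, with $\gamma=\frac{n-s}2$, there is a function $K$ satisfying {\rm({\bf nd})} such that $I^+$ consists of two local maxima with $K(y_i)^{-\theta}=E_i$,
\[
K_{\min}^{-\theta}<E_1+E_2+\epsilon_0,
\]
and \eqref{main} has no solution. In particular, the number $2$ in Corollary \ref{cor} cannot be replaced by a larger number independent of $n$ and $\gamma$.
\end{theorem}

\begin{remark}
Theorem \ref{t1} also gives a solution whenever $N\ge2$ and $\kappa\le\sqrt2$ (Remark \ref{old}). This contains the existence assertion of \cite[Theorem 1.3]{CLZ} and the two pinching theorems quoted above from \cite{MM,TZ}. We do not know whether $N\ge2$ and $\kappa\le2$ always suffice. Nor do we determine the best constant for a fixed pair $(n,\gamma)$: the examples in Theorem \ref{t3} have large $\gamma$, and their minimum is attained on a hypersurface. Unlike \cite{CLZ}, we bound the energy of the solution and not its Morse index.
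\end{remark}

The proof of Theorem \ref{t1} rests on a product. The dual functional of $J$ is subadditive for the operation $\sqrt{f^2+g^2}$, and the critical points at infinity behave like square-free monomials in the single bubbles. A cancellation within a short window then forces a nontrivial class made of two bubbles at the same point, and no such class exists. The use of mod $2$ cycles of several bubbles goes back to Bahri and Coron \cite{BC88}. The duality is Toland's \cite{To}, and the divided square is Cartan's \cite{Ca}.

Section 2 sets up the variational framework and Section 3 states the expansions. Section 4 describes the level sets at infinity. Theorems \ref{t1}, \ref{t2} and \ref{t3} are proved in Sections 5, 6 and 7. Appendices A and B contain the estimates and a symmetry lemma.

\section{Variational structure}

Let $q=\frac{p+1}p\in(1,2)$. The operator $G=P_\gamma^{-1}$ has kernel $c|x-y|^{-s}$ and is bounded from $L^q$ to $H\subset L^{p+1}$. A nonzero critical point of $J$ satisfies $u=G(Ku_+^p)>0$. It is continuous by \cite{Li} and solves \eqref{main}. In Sections 2--5 we fix $L>2E_N$ and assume that
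\begin{equation}\label{A}
\text{\eqref{main} has no solution with }J\le L.
\end{equation}

For $a\in\Sn$, $\lambda\geq1$ and $\xi=\frac{\lambda-1}{\lambda+1}a$, let
\[
\delta_{a,\lambda}=\delta_\xi=\Big(\frac{1-|\xi|^2}{|x-\xi|^2}\Big)^{s/2}=\Big(\frac{\lambda}{1+\frac{\lambda^2-1}4|x-a|^2}\Big)^{s/2}.
\]
These are all the positive solutions of $P_\gamma u=u^p$ in $H$ \cite{CLO,Li}. We have $\|\delta_\xi\|^2=\int\delta_\xi^{p+1}=n/\gamma$ and
\begin{equation}\label{ray}
J\big(t\sqrt{E(\xi)}\,\delta_\xi\big)=E(\xi)\,\frac n\gamma\Big(\frac{t^2}2-\frac{t^{p+1}}{p+1}\Big)\le E(\xi)\qquad(t\geq0).
\end{equation}

Write $\delta_i=\delta_{a_i,\lambda_i}$ and $\eps_{ij}=\langle\delta_i,\delta_j\rangle$ for $i\neq j$. By conformal invariance $\eps_{ij}=\Phi(r_{ij})$, where $\Phi(r)=\int\delta_{a,e^r}$ and $r_{ij}$ is the hyperbolic distance between the parameters. With $r_i=\log\lambda_i$,
\[
\cosh r_{ij}=\cosh(r_i-r_j)+\tfrac12\sinh r_i\sinh r_j\,|a_i-a_j|^2 .
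\]
By dominated convergence, $\Phi(r)\sim ce^{-sr/2}$ and $\Phi'/\Phi\to-s/2$ as $r\to\infty$. Likewise $\int\delta_{a,e^r}^\nu\le Ce^{-\nu sr/2}$ if $\nu s<n$. Hence
\begin{gather}
\int\delta_i^{p+1-\nu}\delta_j^\nu\le C\eps_{ij}^\nu\qquad\text{for }0<\nu<\tfrac{p+1}2,\label{int}\\
\lambda_i\partial_{\lambda_i}\eps_{ij}=-\big(\tfrac s2+o(1)\big)\eps_{ij}\qquad\text{if }\eps_{ij}\to0\text{ and }\lambda_j\le C\lambda_i .\label{sign}
\end{gather}
Also $\eps_{ij}\le C(\lambda_i\lambda_j)^{-s/2}$ if $a_i$ and $a_j$ stay apart. The functions $Z_i^0=\lambda_i\partial_{\lambda_i}\delta_i$ and $Z_i^l=\lambda_i^{-1}\partial_{a_i^l}\delta_i$, $1\le l\le n$, are $O(\delta_i)$, so $\langle Z_i^l,\delta_j\rangle=O(\eps_{ij})$ for $0\le l\le n$. We write $v\in(V_0)$ if $v$ is orthogonal to all $\delta_i$ and $Z_i^l$.

The next lemma is standard; see \cite{B89} and, for all orders, \cite[Section 2]{TZ}. Part (1) comes from the implicit function theorem. Part (2) comes from the fact that $P_\gamma$ has the eigenvalues $1$ and $p$ in degrees $0$ and $1$, and larger eigenvalues in higher degrees.

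\begin{lemma}\label{std}
Fix $m$, and let $\alpha_1,\dots,\alpha_m$ range in a compact subset of $(0,\infty)$. If the $\eps_{ij}$ and $\lambda_i^{-1}$ are small enough, the following hold uniformly.
\begin{enumerate}
\item Every $u$ close to $\sum\alpha_i\delta_i$ can be written as $\sum\alpha_i'\delta_i'+v$, with $v$ small and in $(V_0)$ for the new parameters. The representation is unique up to order and depends smoothly on $u$.
\item $\|v\|^2-p\sum_i\int\delta_i^{p-1}v^2\ge c\|v\|^2$ for $v\in(V_0)$.
\end{enumerate}
\end{lemma}

For small $\tau>0$ let $p_\tau=p-\tau$ and
\[
J_\tau(u)=\frac12\|u\|^2-\int K\Big(\frac{u_+^{p_\tau+1}-1}{p_\tau+1}+\frac1{p+1}\Big).
\]
This $C^2$ functional satisfies the Palais--Smale condition. Since $(t^r-1)/r$ is nondecreasing in $r$, it decreases to $J_0=J$ as $\tau\downarrow0$.

\begin{lemma}\label{dec}
Let $u_\tau\neq0$ be critical points of $J_\tau$ with $J_\tau(u_\tau)\le L$ and $\tau\to0$. Along a subsequence, $u_\tau=\sum_{i=1}^m\alpha_i\delta_i+v$ with $m\geq1$, $v\in(V_0)$ and
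\begin{equation}\label{seq}
\lambda_i\to\infty,\quad\eps_{ij}\to0,\quad\|v\|\to0,\quad\lambda_i^\tau\le C,\quad\tilde\alpha_i:=K(a_i)\alpha_i^{p_\tau-1}\lambda_i^{-\tau s/2}\to1 .
\end{equation}
\end{lemma}

\begin{proof}
The norms $\|u_\tau\|$ are bounded above and away from $0$. A weak limit is a critical point of $J$ with $J\le L$, so it vanishes by \eqref{A}.

We use G\'erard's profile decomposition \cite{Ge}, transferred to the sphere. Along a subsequence, $u_\tau$ is a sum of conformally rescaled profiles, with mutually diverging parameters and asymptotically additive squared norms, plus a remainder that is small in $L^{p+1}$. A nonzero profile $w\ge0$ concentrating at $a$ with speed $\lambda$ solves $P_\gamma w=\mu K(a)w^p$, where $\mu=\lim\lambda^{-\tau s/2}\le1$. Hence $\mu>0$, and $w$ is $(\mu K(a))^{-\theta/2}$ times a bubble. In particular there are finitely many profiles.

The remainder $h$ tends to $0$ in $L^{p+1}$, so $\|h\|^2=\int Ku_\tau^{p_\tau}h+o(1)\to0$. Now apply Lemma \ref{std}.
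\end{proof}

\section{Expansion of the functional and its gradient}

Consider any sequence satisfying \eqref{seq}, with $v\in(V_0)$ and $\tau\to0$; the value $\tau=0$ is allowed. Put $U=\sum\alpha_i\delta_i$ and
\[
\RR=\tau+\sum_i\Big(\frac{|\nabla K(a_i)|}{\lambda_i}+\frac1{\lambda_i^2}\Big)+\sum_{i\ne j}\eps_{ij}.
\]
The constants $c_0,\dots,c_3$ below are positive and depend only on $n$ and $\gamma$. Both lemmas are proved in Appendix A.

\begin{lemma}\label{exp1}
If $\tau=0$ and $\alpha_i=\sqrt{E(a_i)}$, then
\[
J(U+v)\ge\sum_iE(a_i)\Big(1-c_3\frac{\Delta K(a_i)}{K(a_i)\lambda_i^2}\Big)+c\|v\|^2-C\sum_{i\ne j}\eps_{ij}-o(\RR).
\]
\end{lemma}

\begin{lemma}\label{exp2}
The form $J_\tau''(U+v)$ is uniformly positive on $(V_0)$. If $J_\tau'(U+v)$ vanishes on $(V_0)$, then
\begin{align}
J_\tau'(U+v)Z_i^0&=\alpha_i\Big(c_0\tau+c_1\frac{\Delta K(a_i)}{K(a_i)\lambda_i^2}\Big)-\sum_{j\ne i}\alpha_j\lambda_i\partial_{\lambda_i}\eps_{ij}+o(\RR),\label{gl}\\
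J_\tau'(U+v)Z_i^l&=-\alpha_ic_2\frac{\partial_lK(a_i)}{K(a_i)\lambda_i}+O\Big(\sum_{j\ne i}\eps_{ij}\Big)+o(\RR)\qquad(1\le l\le n).\label{ga}
\end{align}
\end{lemma}

\section{Morse theory at infinity}

For $\gamma=1$, Lemma \ref{class} and the index computation in Lemma \ref{upper} are due to Malchiodi and Mayer \cite{MM0}. Put $\beta_i=-c_1\Delta K(y_i)/(c_0K(y_i))>0$.

\begin{lemma}\label{class}
In Lemma \ref{dec}, after passing to a subsequence, the $a_i$ converge to distinct points of $I^+$. If $a_i\to y_j$, then $\tau\lambda_i^2\to\beta_j$, $\lambda_i|a_i-y_j|\to0$ and $\alpha_i\to\sqrt{E_j}$.
\end{lemma}

\begin{proof}
The left sides of \eqref{gl} and \eqref{ga} vanish. Assume that $\lambda_1\le\dots\le\lambda_m$ and that the ratios $\lambda_i/\lambda_1$ converge in $[1,\infty]$. By \eqref{gl} and \eqref{sign},
\[
\tau+\sum_{j<i}\eps_{ij}\le C\lambda_i^{-2}+C\sum_{j>i}\eps_{ij}+o(\RR).
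\]
Downward induction on $i$, followed by \eqref{ga}, gives
\begin{equation}\label{bd}
\tau+\sum_{j\ne i}\eps_{ij}+\frac{|\nabla K(a_i)|}{\lambda_i}\le C\lambda_i^{-2}+o(\RR)\qquad\text{for all }i.
\end{equation}
Thus $\RR\le C\lambda_1^{-2}$. Call $i$ slow if $\lambda_i/\lambda_1$ is bounded. If $j$ is not slow, all $\eps_{ij}$ are $o(\lambda_1^{-2})$ by \eqref{bd}.

Let $i$ be slow. Then $\nabla K(a_i)=O(\lambda_1^{-1})$, so $a_i$ tends to a critical point $y$. By \eqref{sign}, the interactions in \eqref{gl} with slow indices have the same sign as $\tau$. Therefore $\Delta K(y)\le0$, that is, $y\in I^+$. By nondegeneracy, $|a_i-y|=O(\lambda_1^{-1})$. Two slow indices with the same limit would have $r_{ij}$ bounded, so the limits are distinct. As $s>2$, all the $\eps_{ij}$ are now $o(\lambda_1^{-2})$.

Equation \eqref{gl} for $i=1$ shows that $\tau\lambda_1^2$ has a positive limit. By \eqref{bd}, every index is then slow. The conclusions follow from \eqref{gl}, \eqref{ga} and \eqref{seq}.
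\end{proof}

\begin{lemma}\label{upper}
If $a<b<L$ lie outside $\Ss$, the left side of \eqref{perfect} is at most the right side.
\end{lemma}

\begin{proof}
The pair $(J^b,J^a)$ is the increasing union of the open pairs $(J_\tau^b,J_\tau^a)$. So it suffices to prove the bound for $J_\tau$ with $\tau$ small. The point $0$ is a nondegenerate minimum and accounts for $A=\emptyset$.

Fix $A\ne\emptyset$ with $a<E_A<b$. For $\zeta=(\zeta_i^0,\zeta_i')_{i\in A}$ in the closed unit ball of $(\mathbb R\times\mathbb R^n)^A$, put
\[
\lambda_i=e^{\zeta_i^0}\sqrt{\beta_i/\tau},\qquad a_i=\exp_{y_i}(\sqrt\tau\,\zeta_i').
\]
We use the coordinates $(\zeta,\alpha,v)$, with $(\alpha,v)$ in a small fixed ball around $((\sqrt{E_i}),0)$. The Hessian of $J_\tau$ in $(\alpha,v)$ is uniformly invertible and has index $\sharp A$. Indeed, it is positive in $v$ and close to $(1-p)\frac n\gamma\mathrm{Id}$ in $\alpha$, and the mixed terms are small. Hence each fibre contains a unique critical point $u(\zeta)$ of the restriction of $J_\tau$, and $u(\zeta)$ satisfies \eqref{seq}.

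The function $\Psi(\zeta)=J_\tau(u(\zeta))$ is $C^2$. Here $\RR=O(\tau)$ and $\eps_{ij}=o(\tau)$. Differentiating the conditions $(V_0)$ shows that the component of $\partial_\zeta v$ orthogonal to $(V_0)$ is $O(\|v\|)$. So Lemma \ref{exp2} gives $\Psi=\mathrm{const}+\tau\Psi_0+r$, with $\|r\|_{C^1}=o(\tau)$ and
\[
\Psi_0(\zeta)=\sum_{i\in A}E_i\Big[c_0\big(\zeta_i^0+\tfrac12e^{-2\zeta_i^0}\big)-\frac{c_2}{2K(y_i)}D^2K(y_i)(\zeta_i',\zeta_i')\Big].
\]
The only critical point of $\Psi_0$ is $0$. It is nondegenerate, of index $d_A-\sharp A$.

Subtract $\chi_1(\zeta)\chi_2(\alpha,v)r(\zeta)$ from $J_\tau$, where $\chi_1,\chi_2$ are cutoff functions on the two balls, equal to $1$ on the concentric balls of half the radius. Where $\chi_2\ne1$, the derivative along the fibre stays away from zero. Elsewhere the critical points are those of $\tau\Psi_0+(1-\chi_1)r$, and the only one is $\zeta=0$. So the new functional has exactly one critical point in this region, and it is nondegenerate of index $d_A$. The Palais--Smale condition and the sublevel sets at $a$ and $b$ are unchanged.

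Do this for every $A$. By Lemma \ref{class} there are no other critical points with values in $[a,b]$. The Morse inequalities give the bound.
\end{proof}

We next construct dual classes. Take normal coordinates $a_i=(a_i^+,a_i^-)$ at $y_i$, split according to the positive and negative spaces of the Hessian of $E|_{\Sn}$. Thus $a_i^-\in\mathbb R^{d_i-1}$. For $A\neq\emptyset$ and a small fixed $\rho$, consider the open set of functions
\[
u=\sum_{i\in A}t_i\sqrt{E(a_i)}\,\delta_i+v,\qquad v\in(V_0),\qquad|t_i-1|,\ |a_i|,\ \lambda_i^{-1},\ \|v\|<\rho .
\]
Let $M_A$ be its submanifold defined by $t_i=1$ and $a_i^-=0$ for $i\in A$. It has codimension $d_A$.

\begin{lemma}\label{mu}
For small $\eta>0$, the intersection number with $M_A$ defines a linear form $\mu_A$ on $H_{d_A}(J^{E_A+\eta},J^{E_A-\eta})$.
\end{lemma}

\begin{proof}
Since $s>2$, the $\eps_{ij}$ are negligible compared with $\sum\lambda_i^{-2}$. Also $\RR\le C\sum(|a_i|^2+\lambda_i^{-2})$. So for $\rho$ small, Lemma \ref{exp1} gives
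\begin{equation}\label{low}
J\ge E_A+c\sum_{i\in A}(|a_i|^2+\lambda_i^{-2})+c\|v\|^2\qquad\text{on }M_A.
\end{equation}
Thus $M_A$ misses $J^{E_A}$, and on $M_A\cap J^{E_A+\eta}$ we have $|a_i|,\lambda_i^{-1},\|v\|<\rho/2$. Along a sequence in $M_A$ that converges in $H$, the $\lambda_i$ stay bounded, because $\langle u,\delta_i\rangle\ge c$ whereas $\delta_i\rightharpoonup0$ as $\lambda_i\to\infty$. Hence $M_A\cap J^{E_A+\eta}$ is closed in $J^{E_A+\eta}$, and the intersection number is well defined.
\end{proof}

We set $\mu_A=0$ in the other degrees.

\section{Proof of Theorem \ref{t1}}

Let $X=\{f\in L^q:f\ge0\}$ and
\[
J_*(f)=\frac1q\int K^{1-q}f^q-\frac12\int fGf,\qquad f\oplus g=\sqrt{f^2+g^2}.
\]
The operation $\oplus$ is continuous, associative and commutative, with unit $0$.

\begin{lemma}\label{dual}
For each $c$, the map $G:\{J_*<c\}\to J^c$ is a homotopy equivalence. Moreover, $J_*(f\oplus g)\le J_*(f)+J_*(g)$.
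\end{lemma}

\begin{proof}
The function $\frac12\|u\|^2-\int uf+\frac1q\int K^{1-q}f^q$ on $H\times X$ is convex in each variable. Its minimum in $u$ is $J_*(f)$, attained at $u=Gf$. Its minimum in $f$ is $J(u)$, attained at $f=Ku_+^p$. Its sublevel sets therefore retract along segments onto the sublevel sets of either graph. This proves the first claim.

For the second, $(f\oplus g)^q\le f^q+g^q$ because $q<2$, and
\[
(f\oplus g)(x)\,(f\oplus g)(y)\ge f(x)f(y)+g(x)g(y)
\]
by the Cauchy--Schwarz inequality. The kernel of $G$ is positive, so the claim follows.
\end{proof}

For a singular chain $x$ in $X$, let $|x|$ be its support and let $\ell(x)=\max_{|x|}J_*$ be its level. Let $C^c$ be the complex of chains of level less than $c$. By Lemma \ref{dual} we may identify $H_*(C^b,C^a)$ with $H_*(J^b,J^a)$. The shuffle product followed by $\oplus$ is an associative and commutative product on chains, with
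\[
\partial(xy)=(\partial x)y+x\partial y,\qquad\ell(xy)\le\ell(x)+\ell(y).
\]

\begin{lemma}\label{sq}
For each chain $x$ of degree $d\ge2$ there is a chain $x^{[2]}$, supported in $|x|\oplus|x|$, with $\partial x^{[2]}=x\,\partial x$.
\end{lemma}

\begin{proof}
The top simplices of the standard triangulation of $\Delta^d\times\Delta^d$ correspond to monotone lattice paths from $(0,0)$ to $(d,d)$. For a singular simplex $\sigma$, let $\sigma^{[2]}$ be the part of $\sigma\sigma$ given by the paths whose first step is horizontal. By commutativity, a face and its mirror image define the same singular simplex in $X$.

The boundary of this half of the triangulation has two parts. The faces in $\partial(\Delta^d\times\Delta^d)$ comprise one member of each mirror pair, so they add up to $\sigma\,\partial\sigma$. The other faces consist of $(0,0)$ followed by an arbitrary path from $(1,1)$ to $(d,d)$. Since $d\ge2$, they cancel in mirror pairs. Thus $\partial\sigma^{[2]}=\sigma\,\partial\sigma$. For $x=\sum\sigma_j$, take $x^{[2]}=\sum\sigma_j^{[2]}+\sum_{j<k}\sigma_j\sigma_k$.
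\end{proof}

For $c<L$ let $\GG_c=H_*(C^{c+\eta},C^{c-\eta'})$. By Lemma \ref{upper}, this does not depend on $\eta,\eta'>0$ as long as $[c-\eta',c+\eta]$ lies below $L$ and misses $\Ss\setminus\{c\}$. It is zero if $c\notin\Ss$.

Let $D_i$ be the chain given by the $d_i$-dimensional disc
\[
(t,a^-)\mapsto t\sqrt{E(a)}\,\delta_{a,\Lambda}^p\in X,\qquad a=(0,a^-)\text{ near }y_i,\quad|t-1|,\ |a^-|\le\rho/2 .
\]
In the rest of this section, $o(1)$ refers to $\Lambda\to\infty$. On this disc $J_*=E(a)\frac n\gamma(\frac{t^q}q-\frac{t^2}2)+o(1)$. So there is $\eta_0>0$ such that, for all large $\Lambda$,
\[
\ell(D_i)\le E_i+o(1),\qquad\ell(\partial D_i)<E_i-\eta_0 .
\]
Let $D_A=\prod_{i\in A}D_i$, where $D_\emptyset$ is the point $0$.

\begin{lemma}\label{basis}
For large $\Lambda$, the chains $D_A$ with $E_A=c$ form a basis of $\GG_c$. If $d_i\ge2$, then $D_i^{[2]}$ is zero in $\GG_{2E_i}$.
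\end{lemma}

\begin{proof}
For $c=0$, use Lemma \ref{upper} and the fact that the component of $0$ in $J^\eta$ misses $J^{-\eta}$.

Let $A\ne\emptyset$. The factors of $D_A$ concentrate near distinct points, so their $\oplus$-sum differs from their ordinary sum by $o(1)$ in $L^q$. Hence $G(D_A)$ is uniformly close in $H$ to the family $\sum_{i\in A}t_i\sqrt{E(a_i)}\,\delta_{a_i,\Lambda}$, and is homotopic to it as a relative cycle. This family meets $M_A$ once, transversally, and misses $M_B$ for $B\ne A$. So, for $E_A=E_B=c$, we have $\mu_B(D_A)=1$ exactly when $A=B$. By Lemma \ref{upper}, the $D_A$ and the $\mu_B$ are dual bases.

Since $G(f\oplus g)\le Gf+Gg$, the functions in $G(|D_i^{[2]}|)$ tend to $0$ in $L^{p+1}$ outside a small neighbourhood of $y_i$. If $E_B=2E_i$, then $B$ contains an index $j\ne i$, and every element of $M_B$ has a definite amount of $L^{p+1}$ mass near $y_j$. Thus all these $\mu_B$ vanish on $D_i^{[2]}$.
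\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
We assume \eqref{A} and prove \eqref{perfect} for $b<L$.

Let $b_i\in[-\infty,E_i-\eta_0)$ be the infimum of the levels of the cycles homologous to $\partial D_i$ in $C^{E_i-\eta_0}$. Varying $\Lambda$ is a homotopy, so $b_i$ does not depend on large $\Lambda$. If $b_i$ is finite, every such cycle with level close to $b_i$ is nonzero in $\GG_{b_i}$; otherwise its level could be pushed below $b_i$. In particular $b_i\in\Ss$. If $d_i=1$, the cycle has degree $0$, and therefore $b_i\le0$. Put
\[
\beta=\min\{E_1,\ E_1-b_1,\dots,E_N-b_N\}>0 .
\]
Choose chains $x_i=D_i+R_i$ with $\ell(R_i)<E_i-\eta_0$ and $\ell(\partial x_i)\le E_i-\beta+o(1)$. The products $x_A=\prod_{i\in A}x_i$ satisfy
\[
\ell(x_A)\le E_A+o(1),\qquad\ell(\partial x_A)\le E_A-\beta+o(1),
\]
and $x_A$ has the same class as $D_A$ in $\GG_{E_A}$.

\emph{Step 1. Let $a<b<L$ lie outside $\Ss$, with $b-a\le\beta$. For large $\Lambda$, the $x_A$ with $a<E_A<b$ form a basis of $H_*(C^b,C^a)$.}

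These chains are cycles modulo $C^a$, because $E_A-\beta<a$. Add the levels of $\Ss\cap(a,b)$ one at a time. At each level $c$, the basis of $\GG_c$ lifts to cycles modulo $C^a$. The connecting map in the exact sequence of the triple therefore vanishes, and the claim follows by induction.

\emph{Step 2. We have $\beta=E_1$.}

Otherwise $\beta=E_i-b_i<E_1$ for some $i$. Then $b_i>0$, so $d_i\ge2$. Fix $\eta<\eta_0/2$ such that distinct numbers in $\Ss\cup\{2E_i,L\}$ differ by more than $3\eta$. In particular $\beta>3\eta$. Since $\partial x_i$ is nonzero in $\GG_{b_i}$,
\[
\partial x_i=\sum_{A\in\mathcal A}x_A+\partial y+y',\qquad\ell(y)<b_i+\eta,\qquad\ell(y')<b_i-2\eta,
\]
where $\mathcal A$ is a nonempty family of sets with $E_A=b_i$. None of these sets contains $i$, since $b_i<E_i$. Put $c=E_i+b_i=2E_i-\beta\in\Ss$ and $z=x_i\,\partial x_i$. Then
\[
z=\sum_{A\in\mathcal A}x_{A\cup\{i\}}+\partial(x_iy)+(\partial x_i)y+x_iy'.
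\]
The last two terms lie in $C^{c-\eta}$, and $x_iy\in C^{2E_i-\eta}$. By Step 1, $z$ is nonzero in $H_*(C^{2E_i-\eta},C^{c-\eta})$.

On the other hand, Lemma \ref{sq} gives
\[
z=\partial\big(D_i^{[2]}+D_iR_i+R_i^{[2]}\big).
\]
The chains $D_iR_i$ and $R_i^{[2]}$ lie in $C^{2E_i-\eta}$. By Lemma \ref{basis}, so does $D_i^{[2]}$ after a boundary is added to it. Hence $z$ bounds in $C^{2E_i-\eta}$, a contradiction.

Since $E_1=K_{\max}^{-\theta}$, Steps 1 and 2 prove \eqref{perfect}.
\end{proof}

\section{Proof of Theorem \ref{t2}}

Suppose that there is no solution. Let $a<c<b$ lie outside $\Ss$, with $b-a\le E_1$. By Theorem \ref{t1}, the dimensions in the exact sequence of $(J^b,J^c,J^a)$ add up. Therefore
\begin{equation}\label{inj}
H_*(J^c,J^a)\to H_*(J^b,J^a)\quad\text{is injective}.
\end{equation}
Choose $b$ with $\max_ZE<b<E_i+E_1$, and choose $0<a<E_i<c$ close to $E_i$. Fix $T$ such that \eqref{ray} is negative at $t=T$. For $r<1$ close to $1$, let $W$ be the image of $[0,T]\times Z$ under
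\[
(t,\xi)\mapsto t\sqrt{E(r\xi)}\,\delta_{r\xi}.
\]
By \eqref{ray}, $W$ lies in $J^b$, and $J\le E_i+o(1)$ on $\partial W$ as $r\to1$.

The ends $t=0$ and $t=T$ lie in $J^a$. At a point of $\partial W\cap M_{\{i\}}$, inequality \eqref{low} forces $\xi\to y_i$, so the point does not come from $R$. The disc $D$ is transversal to $\{a_i^-=0\}$, so the image of $[0,T]\times D$ meets $M_{\{i\}}$ once, transversally. Thus $\mu_{\{i\}}(\partial W)=1$. The cycle $\partial W$ is then nonzero in $H_*(J^c,J^a)$ and zero in $H_*(J^b,J^a)$, which contradicts \eqref{inj}.\qed

\begin{proof}[Proof of Corollary \ref{cor}]
By ({\bf nd}), a local maximum belongs to $I^+$ and has $d_i=1$. For (a), take $Z$ to be the path. For (b), take the chord from $y$ to $y_1$, and note that $\hat K>K_{\min}$ in the open ball.

For (c), attach the cells of the Morse function $E|_{\Sn}$ in order of increasing value, starting with $y_1$. Each cell either creates a homology class or kills one. The killing cells are matched injectively with creating cells of dimension one less, and $y_1$ is not used in this matching. If all points of $I^+\setminus\{y_1\}$ of index $j$ are killing, then by hypothesis one of their partners lies in $I^+\setminus\{y_1\}$. So in either case some $y_i\ne y_1$ creates a class.

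This class is represented by a cycle $D+R$ as in Theorem \ref{t2}(1); if $d_i=1$ we take $R=y_1$. Let $Z$ be the cone over this cycle with vertex $0$. In the open ball $E<K_{\min}^{-\theta}\le2E_1$, so condition (2) holds.
\end{proof}

\begin{remark}\label{old}
Let $N\ge2$ and $\kappa\le\sqrt2$, and suppose that there is no solution. Let $\bar J$ be the functional with $K$ replaced by $K_{\max}$. By Appendix B, the only critical points of $\bar J_\tau$ are $0$ and a constant of index $1$. These two cancel, so $H_*(\bar J^c,\bar J^{-1})=0$ for $c>E_1$. We have $\bar J\le J$, $J(\sqrt\kappa u)\le\kappa\bar J(u)$, and $J(tu)\le t^2J(u)$ for $t\geq1$. Hence the map $H_*(J^c,J^{-1})\to H_*(J^{\kappa c},J^{-1})$ is zero.

Take $a$ just below $E_1$ and $c$ just above $E_2$. Since $E_2<\kappa E_1$, we have $\kappa c-a<E_1$. The space $H_*(J^c,J^a)$ has dimension at least $2$, while $H_*(J^a,J^{-1})$ has dimension at most $1$. So some nonzero class in $H_*(J^c,J^a)$ comes from $H_*(J^c,J^{-1})$. This contradicts \eqref{inj} with $b=\kappa c$.
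\end{remark}

\section{Proof of Theorem \ref{t3}}

Let $\sigma=s/2>1$ and $g(t)=\sech^\sigma t$. Let $\psi:\mathbb R\to(0,\frac\pi2)$ be the increasing function with $\sin2\psi(t)=g(2t)$. It is smooth and $\psi'>0$. Put
\[
h_0=\sqrt{E_1}\sin\psi+\sqrt{E_2}\cos\psi,\qquad h=h_0\,(1+\epsilon\sech^2t).
\]
The only critical point of $h_0$ is a nondegenerate maximum, with value $\sqrt{E_1+E_2}$. For large $|t|$, both factors of $h$ decrease in $|t|$. We can therefore fix $\epsilon>0$ so small that $h^2<E_1+E_2+\epsilon_0$ and the only critical point of $h$ is a nondegenerate maximum $t_0$. For large $|t|$ we have $|h'|/h\ge ce^{-2|t|}$.

Write $x=(\omega\sech t,\tanh t)$ with $\omega\in\mathbb S^{n-1}$, and let $K=h^{1-p}$, so that $K^{-\theta}=h^2$. Near the poles, $g(2t)$ is a smooth multiple of $|x'|^s$, where $x'=\omega\sech t$. Since $s>2$, the function $K$ is $C^2$, and the poles are nondegenerate maxima with $K^{-\theta}=E_1$ and $E_2$. The other critical points form the set $\{t=t_0\}$, where $\Delta K>0$. So ({\bf nd}) holds.

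Suppose that \eqref{main} has solutions $u_n$ along a sequence $n\to\infty$. Note that $p\to\infty$, while $h$ is fixed. By Lemma \ref{sym}, $u_n$ depends only on $t$. A constant multiple $w_n$ of $u_n\sech^\sigma t$ then satisfies
\[
w_n=g_n*f_n,\qquad f_n=w_n(w_n/h)^{p-1},
\]
where $g_n(t)$ is the average of $(\cosh t-\omega_1)^{-\sigma}$ over $\mathbb S^{n-1}$. The average of $(1-|\omega_1|)^{-\sigma-1}$ tends to $1$ as $n\to\infty$. Together with Jensen's inequality, this gives
\[
g\le g_n\le(1+o(1))g,\qquad|g_n'|\le2\sigma g .
\]
So $\log(w_n/h)$ is uniformly Lipschitz. Restricting the convolution to an interval of length $1/p$ around $t$ gives $(w_n/h)^{p-1}\le Cp$. Hence $w_n\le(1+o(1))h$, and the integrals of $f_n$ over unit intervals are uniformly bounded.

Along a subsequence, $f_n\,dt$ converges vaguely to a measure $\mu$, and $w_n\to w=g*\mu$ locally uniformly. We have $w\le h$, with equality on the support of $\mu$.

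\emph{Step 1. We have $\mu=0$.}

Otherwise let $a$ be a point of the support with $|a|$ minimal. This step is symmetric in $E_1$ and $E_2$, so we may assume $a\ge0$. We have $w(a)=h(a)$, $w'(a)=h'(a)$ and $w''(a)\le h''(a)$. Note that $h_0$ is a linear combination of $\sqrt{1+g(2t)}$ and $\sgn(t)\sqrt{1-g(2t)}$.

Let $a=0$. Then $h_0''(0)=-\sigma h_0(0)$, so $h''(0)<-\sigma h(0)$. But $g''\ge-\sigma g$ gives $w''(0)\ge-\sigma w(0)$, a contradiction.

Let $a>0$, and put $B=\sigma\tanh(2a)\,g(2a)/(1-g(2a)^2)$. Differentiating the two functions above gives
\begin{equation}\label{h0}
h_0'(a)=B\big(g(2a)h_0(a)-h_0(-a)\big).
\end{equation}
We claim that
\begin{equation}\label{cvx}
g'(a-x)\ge B\big(g(2a)g(a-x)-g(a+x)\big)\qquad\text{for }|x|\ge a.
\end{equation}
With $T=\tanh(x-a)$, the difference of the two sides, divided by $g(a-x)$, equals
\[
\sigma T-Bg(2a)+B(\cosh2a+T\sinh2a)^{-\sigma}.
\]
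This function is convex in $T$. It vanishes at $T=0$ and at $T=-\tanh2a$, that is, at $x=\pm a$. This proves \eqref{cvx}. Integrate \eqref{cvx} against $\mu$, and use $w(-a)\le h(-a)$ and \eqref{h0}. We obtain
\[
h'(a)=w'(a)\ge B\big(g(2a)h(a)-h(-a)\big)=(1+\epsilon\sech^2a)\,h_0'(a)>h'(a),
\]
again a contradiction.

\emph{Step 2. The mass cannot escape to the poles.}

Let $m_n=\int e^{-\sigma|t|}f_n\,dt>0$. Since $f_nw_n'=K(w_n^{p+1})'/(p+1)$ and $w_n$ decays exponentially, integration by parts on both sides of $t_0$ gives
\[
\frac{p-1}{p+1}\int\frac{|h'|}hf_nw_n\le-\int\sgn(t-t_0)f_nw_n'=-2\iint_{t'<t_0<t}g_n'(t-t')f_n(t)f_n(t')\le Cm_n^2 .
\]
Fix a large $R$. On $[-R,R]$ we have $w_n\le C_Rm_n$, and $w_n\to0$ by Step 1. So $f_n=o(m_n)$ there. One of the two tails, say $\{t>R\}$, therefore carries at least a third of $m_n$. For $R<t\le t'$,
\[
e^{-2t}g_n(t'-t)\ge e^{-2t}e^{-\sigma(t'-t)}\ge e^{(s-2)R}e^{-\sigma t}e^{-\sigma t'}.
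\]
Hence $\int\frac{|h'|}hf_nw_n\ge ce^{(s-2)R}m_n^2$. The constants $c$ and $C$ are independent of $n$ and $R$, so this is impossible for large $R$.\qed

\appendix
\section{Proof of Lemmas \ref{exp1} and \ref{exp2}}

Let $U_i=\alpha_i\delta_i$. By \eqref{seq}, the functions $U_i^{\pm\tau}$ and $U^{\pm\tau}$ are bounded, so their exponent $p_\tau$ may be replaced by $p$ in upper bounds. We have $KU_i^{p_\tau-1}=\tilde\alpha_ik_i\delta_i^{p-1}$, where
\[
k_i=\frac{K}{K(a_i)}e^{\tau\phi_i},\qquad\phi_i=\frac s2\log\Big(1+\frac{\lambda_i^2-1}4|x-a_i|^2\Big).
\]
The function $k_i$ is bounded, and $|k_i-1|\le C(\tau\phi_i+|\nabla K(a_i)||x-a_i|+|x-a_i|^2)$.

\subsection*{The $v$-part}
Put $F_i=(KU^{p_\tau-1}-\tilde\alpha_i\delta_i^{p-1})\delta_i$ and fix $\frac12<b<\min\{1,\frac p2\}$. Distinguishing whether or not $U_i$ is the largest summand, we find
\[
|F_i|\le C|k_i-1|\delta_i^p+C\sum_{j\ne l}\delta_j^{p-b}\delta_l^b .
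\]
We have $\int|x-a_i|^r\delta_i^{p+1}\le C\lambda_i^{-r}$ for $0<r<n$, and $q<2<n$. With \eqref{int} this gives
\[
\|F_i\|_{L^q}\le C\Big(\tau+\frac{|\nabla K(a_i)|}{\lambda_i}+\lambda_i^{-2/q}+\sum_{j\ne l}\eps_{jl}^b\Big)=o(\RR^{1/2}).
\]
For $h\in(V_0)$ it follows that $J_\tau'(U)h=-\sum\alpha_i\int F_ih=o(\RR^{1/2})\|h\|$.

Next, $K(U+tv)_+^{p_\tau-1}-\sum\delta_i^{p-1}\to0$ in $L^{\frac{p+1}{p-1}}$, uniformly for $t\in[0,1]$. By Lemma \ref{std}, $J_\tau''(U+tv)$ is uniformly positive on $(V_0)$. Therefore
\begin{equation}\label{vpart}
J_\tau(U+v)\ge J_\tau(U)+c\|v\|^2-o(\RR),
\end{equation}
and $\|v\|^2=o(\RR)$ if $J_\tau'(U+v)v=0$.

\subsection*{The functional}
Let $\tau=0$. Since $|U^{p+1}-\sum U_i^{p+1}|\le C\sum_{i\neq j}U_i^pU_j$, we have $J(U)=\sum J(U_i)+O(\sum\eps_{ij})$. If $\alpha_i=\sqrt{E(a_i)}$, then
\[
J(U_i)=E(a_i)\Big(1-\frac1{p+1}\int(k_i-1)\delta_i^{p+1}\Big).
\]
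Expand $K$ to second order at $a_i$. The linear term integrates to zero, and the remainder contributes $o(\lambda_i^{-2})$ because $n>2$. With \eqref{vpart}, this proves Lemma \ref{exp1}.

\subsection*{The gradient}
Let $Z=Z_i^l$ with $0\le l\le n$. We have $\int\delta_i^{p-1}Zv=0$ and
\[
\big|(U+v)_+^{p_\tau}-U^{p_\tau}-p_\tau U^{p_\tau-1}v\big|\,U\le C\big(U^{p_\tau-1}v^2+|v|^{p_\tau+1}\big).
\]
Hence
\[
J_\tau'(U+v)Z=J_\tau'(U)Z+O(\|F_i\|_{L^q}\|v\|+\|v\|^2)=J_\tau'(U)Z+o(\RR).
\]
Fix $1<\nu<\min\{2,\frac{p+1}2\}$. Looking again at the largest summand, we get
\[
\Big|U^{p_\tau}-\sum_jU_j^{p_\tau}-p_\tau U_i^{p_\tau-1}\sum_{j\ne i}U_j\Big|\,U_i\le C\sum_{j\ne k}\delta_j^{p+1-\nu}\delta_k^\nu .
\]
By \eqref{int}, the integral of the right side is $o(\RR)$. H\"older's inequality and \eqref{int} also give $\int|k_j-1|\delta_j^p\delta_k=o(\eps_{jk})$ for $j\ne k$. Thus, for $j\ne i$, both $\int KU_j^{p_\tau}Z$ and $p_\tau\int KU_i^{p_\tau-1}U_jZ$ equal $\alpha_j\langle\delta_j,Z\rangle+o(\eps_{ij})$. Since $\langle\delta_i,Z\rangle=0$, we arrive at
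\[
J_\tau'(U)Z=-\sum_{j\ne i}\alpha_j\langle\delta_j,Z\rangle-\alpha_i\tilde\alpha_i\int(k_i-1)\delta_i^pZ+o(\RR).
\]
In the last integral, $k_i-1$ may be replaced by $\tau\phi_i+(K-K(a_i))/K(a_i)$, with error $O(\tau^2+\tau/\lambda_i)$. Put $x=\exp_{a_i}(2z/\lambda_i)$. Then $\delta_i^{p+1}dx\to c(1+|z|^2)^{-n}dz$ and
\[
\phi_i\to\frac s2\log(1+|z|^2),\qquad\frac{Z_i^0}{\delta_i}\to\frac s2\,\frac{1-|z|^2}{1+|z|^2},\qquad\frac{Z_i^l}{\delta_i}\to\frac s2\,\frac{z_l}{1+|z|^2}.
\]
By parity, the linear Taylor term of $K$ contributes only for $l\ge1$, while $\phi_i$ and the quadratic term contribute only for $l=0$. The limit of $Z_i^0/\delta_i$ has mean zero and decreases in $|z|$. Its integrals against $\log(1+|z|^2)$ and $|z|^2$ are therefore negative. This gives \eqref{gl} and \eqref{ga}, with $c_0,c_1,c_2>0$.\qed

\section{A symmetry lemma}

For $\gamma=1$ the following lemma is due to Bianchi \cite{Bi}. We use moving spheres in integral form, as in \cite{CLO,Li}.

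\begin{lemma}\label{sym}
Let $K>0$ be a continuous function of $x_{n+1}$ that is first strictly decreasing and then strictly increasing. Then every solution of \eqref{main} depends only on $x_{n+1}$.
\end{lemma}

\begin{proof}
After a conformal dilation along the axis, the minimum is at $x_{n+1}=0$. Fix a unit vector $\nu\perp e_{n+1}$. For $0<c<1$ put
\[
j(x)=\frac{c^{-2}-1}{|x-\nu/c|^2},\qquad x^c=\frac\nu c+j(x)\Big(x-\frac\nu c\Big),\qquad u_c(x)=j(x)^{s/2}u(x^c).
\]
The inversion $x\mapsto x^c$ preserves $\Sn$ and exchanges the open cap $\Omega_c=\{x\cdot\nu>c\}$ with the complementary cap. On $\Omega_c$ we have $j>1$ and $x^c_{n+1}=jx_{n+1}$, so $K(x^c)>K(x)$ almost everywhere. The integral equation gives
\[
u_c(x)-u(x)=C\int_{\Omega_c}\big(|x-y|^{-s}-j(x)^{s/2}|x^c-y|^{-s}\big)\big(K(y^c)u_c^p-K(y)u^p\big)\,dy,
\]
and the kernel is positive for $x,y\in\Omega_c$. With $N_c=\{x\in\Omega_c:u_c<u\}$, it follows that
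\[
\sup_{N_c}(u-u_c)\le C|N_c|^{2\gamma/n}\sup_{N_c}(u-u_c).
\]
So $N_c$ is empty whenever its measure is small, and in particular for $c$ near $1$. If $N_c$ is empty, the identity gives $u_c>u$ in $\Omega_c$, so $|N_{c'}|$ is small for $c'$ near $c$. The set of $c$ with $N_c=\emptyset$ is thus open and closed in $(0,1)$. Letting $c\to0$ and using both $\nu$ and $-\nu$, we find that $u$ is symmetric with respect to $\nu^\perp$.
\end{proof}

For constant $K$ and exponent $p-\tau$, the factor $K(y^c)$ is replaced by $Kj(y)^{\tau s/2}>K$. The argument then applies to every $\nu$, so positive solutions are constant.

\end{document}
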